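\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}_\theta}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ot}{\otimes}

\title{Gauge theory on toric noncommutative manifolds: \\ compactness and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove compactness theorems, modulo gauge transformations, for Yang--Mills connections on toric noncommutative manifolds, and find that noncommutativity raises the critical dimension. On almost every noncommutative torus of dimension at most seven, Yang--Mills connections of bounded rank and action form a compact space, the Yang--Mills flow exists for all time, and every finitely generated projective module carries a minimum of the action. From dimension eight on, this compactness fails almost always. On a Connes--Landi four-manifold with irrational parameter, such as $S^4_\theta$, curvature can concentrate only on finitely many orbits, over which the algebra is commutative.
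\end{abstract}

\maketitle
\tableofcontents
\parskip=.75ex

\section{Introduction}

The moduli space of a gauge theory is the space of solutions divided by the gauge group, and its usefulness depends on how far it is from being compact. For the Yang--Mills equation on a closed manifold this is decided by the dimension. Up to dimension three a bound on the action gives compactness \cite{uh}. In dimension four the curvature can concentrate at points, and a minimizing sequence may leave its bundle \cite{uh,se}. In higher dimensions it can concentrate on sets of codimension four \cite{ti}. This is a main difficulty for gauge theory in dimensions six and seven \cite{ds}.

Noncommutative gauge theory is best developed on the toric manifolds $M_\theta$ of \cite{cl,cdv}. With moduli spaces of connections as motivation, Aschieri, Landi and Pagani \cite{alp} determined the braided Lie algebras of infinitesimal gauge transformations of two principal bundles over $S^4_\theta$. Their vertical derivations act on associated modules as module endomorphisms. We work with the finite gauge transformations of such modules, the unitary endomorphisms, as in \cite{cr,lvs,blvs}. The local structure of instanton moduli spaces on $M_\theta$ was studied by Brain, Landi and van Suijlekom \cite{blvs}. Minima of the action were classified on two-tori by Connes and Rieffel \cite{cr}. On higher tori they are known for modules with a connection of constant curvature \cite{ri,ks}. The Sobolev embeddings of \cite{xxy} for noncommutative tori have the classical exponents, which would suggest that the critical dimension is still four.

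In the present paper we show that it is governed by the arithmetic of $\theta$. Let $M$ have dimension $n$ and be deformed along an $N$-torus, and put
\begin{equation}\label{count}
\N(R)=\#\{m\in\IZ^N : |m|\le R,\ \dist(\theta m,\IZ^N)\le 1/R\}.
\end{equation}
The relevant condition is
\begin{equation}\label{sub}
\N(R)=o\big(R^{\,8+N-2n}\big)\qquad (R\to\infty).
\end{equation}
It holds for every irrational $\theta$ if $n=4$, and for almost every $\theta$ if $2n-N\le7$. Under \eqref{sub} the action bounds the curvature of a Yang--Mills connection wherever the torus acts locally freely (Theorem \ref{thm:bound}). If it does so everywhere, moduli spaces are compact, the Yang--Mills flow is global, and every module carries a minimum (Theorem \ref{thm:main}). This covers almost every noncommutative torus up to dimension seven, and seven cannot be improved (Theorem \ref{thm:tori}). On $S^4_\theta$, and on every toric four-manifold with irrational $\theta$, we obtain convergence outside finitely many degenerate orbits (Theorem \ref{thm:four}). We do not address the extension of the limit across these orbits.

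After fixing the setting in \S\ref{se:conn}, we prove in \S\ref{se:unc} the uncertainty principle behind these results. For generic $\theta$, a bump of size $r$ on a noncommutative $N$-torus has mass at least about $r^{N/2}$, against $r^N$ classically. The compactness theorems are in \S\ref{se:comp} and the examples in \S\ref{se:ex}. In place of Coulomb gauges we use embeddings into a trivial bundle, in the spirit of \cite{nr}. The derivative estimates follow the method of Bernstein and Shi \cite{sh}, and the lattice flow in \S\ref{se:tori} is modelled on Dani's \cite{da}. That noncommutativity can prevent instantons from shrinking was observed on the Moyal plane in \cite{ns}.

\section{Connections on toric noncommutative manifolds}\label{se:conn}

Throughout, $M$ is a closed connected Riemannian $n$-manifold with an isometric action of $T=\IR^N/\IZ^N$, $N\ge2$. The open set of points with finite stabiliser is $M^\circ$. We fix $r_0\le1$, small compared with the injectivity radius, and write $TB_r(x)$ for the union of the orbits meeting the ball $B_r(x)$. Constants $c,C>0$ depend only on $M$ and the action, unless stated otherwise.

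\subsection{Algebras and modules}
Let $\theta$ be a real skew $N\times N$ matrix. The $C^*$-algebra $A_\theta$ is generated by unitaries $U^m$, $m\in\IZ^N$, with
$$
U^mU^l=e^{\pi i\, m\cdot\theta l}\,U^{m+l}.
$$
It has the action $\alpha_t(U^m)=e^{2\pi i\,m\cdot t}U^m$ of $T$ and the trace $\tau(U^m)=\delta_{m,0}$. Put $\IA=\K\ot A_\theta$, with $\K$ the compact operators on $\ell^2$. This algebra acts on the Hilbert module $\ell^2(A_\theta)$. We write again $\alpha$ and $\tau$ for $\mathrm{id}\ot\alpha$ and $\mathrm{Tr}\ot\tau$. The fixed points of $\alpha$ in $\IA$ are $\K\ot1$.

A function or form $f$ on an invariant open subset of $M$, with values in $A_\theta$ or $\IA$, is \emph{equivariant} if $t^*f=\alpha_t\circ f$ for all $t\in T$. By \cite{cdv}, the smooth equivariant $A_\theta$-valued functions and forms on $M$ constitute $C^\infty(M_\theta)$ and its differential calculus. For $M=T$ one gets the smooth noncommutative torus $\IT^N_\theta$.

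A \emph{bundle} over an invariant open set $\Omega$ is a smooth equivariant projection $p:\Omega\to\IA$. Its fibres are $E_x=p(x)\ell^2(A_\theta)$ and its \emph{rank} is $\tau(p(x))$. If $\Omega=M$, functional calculus makes $p$ equivalent to a projection in some $M_k(C^\infty(M_\theta))$. Bundles over $M$ are thus the same as finitely generated projective Hermitian modules over $C^\infty(M_\theta)$.

\subsection{Connections and gauge transformations}
A \emph{connection} is an operator $\nabla=p\,d+\omega$, with $\omega=p\omega p=-\omega^*$ a smooth equivariant one-form. Its curvature is denoted $F$. If one forgets the equivariance, $\nabla$ is an ordinary connection on a bundle of Hilbert modules. It has unitary parallel transport and satisfies the usual Bianchi and Weitzenb\"ock identities.

For an $\IA$-valued tensor $s$, with components $s_I$ in an orthonormal frame, put
$$
\langle s,s\rangle=\sum\nolimits_I s_I^*s_I,\qquad |s|=\|\langle s,s\rangle\|^{1/2}.
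$$
The action is
$$
\YM(\nabla;\Omega)=\int_\Omega\tau\langle F,F\rangle,\qquad \YM(\nabla)=\YM(\nabla;M).
$$
Note that $|F|$ is an operator norm, which $\tau\langle F,F\rangle$ does not control pointwise. The critical points of $\YM$ are the \emph{Yang--Mills connections}, $d_\nabla^*F=0$. The \emph{Yang--Mills flow} is $\partial_t\nabla=-d_\nabla^*F$. Along it the action decreases at a rate proportional to $\int\tau\langle d_\nabla^*F,d_\nabla^*F\rangle$.

\begin{defi}
A sequence $(p_i,\nabla_i)$ \emph{converges modulo gauge} on $\Omega$ to $(p,\nabla)$ if the following holds on each invariant open set $\Omega'\Subset\Omega$. For large $i$ there are smooth equivariant $u_i$ with $u_i^*u_i=p$ and $u_iu_i^*=p_i$, such that $u_i^*\nabla_iu_i\to\nabla$ uniformly with all derivatives.
\end{defi}

\subsection{Derivative estimates}
\begin{lem}\label{lem:shi}
Let $r\le r_0$. If a solution of the Yang--Mills flow has $|F|\le r^{-2}$ on $B_r(x)\times[t-r^2,t]$, then $|\nabla^jF|(x,t)\le C_jr^{-2-j}$ for all $j$. In particular this applies to Yang--Mills connections.
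\end{lem}
\begin{proof}
Rescale so that $r=1$. Put $L=\partial_t+\nabla^*\nabla$ and $h_j=\langle\nabla^jF,\nabla^jF\rangle$. By the Weitzenb\"ock formula, $L\nabla^jF$ is a sum of contractions of $\nabla^iF$ or $\nabla^i\mathrm{Rm}$ with $\nabla^{j-i}F$, for $0\le i\le j$.

Suppose $h_0,\dots,h_{j-1}$ are bounded on a parabolic cylinder. In the order of $\IA$ we then have
$$
Lh_{j-1}\le-2h_j+C,\qquad Lh_j\le-2h_{j+1}+C(\|h_j\|+1).
$$
Let $\chi$ be a cutoff vanishing near the parabolic boundary and equal to one on a smaller cylinder. The inequality $a^*b+b^*a\le a^*a+b^*b$ bounds the cross term in $L(\chi^2h_j)$ by $2\chi^2h_{j+1}+Ch_j$. Hence, for a large constant $\lambda$, the positive section $h=\chi^2h_j+\lambda h_{j-1}$ satisfies $Lh\le C'(\|h\|+1)$.

Let $(y,s)$ be a maximum of $e^{-2C's}\|h\|$. On the parabolic boundary $h$ is bounded, so assume $(y,s)$ is not there. Choose a state $\varphi$ on $p(y)\IA p(y)$ with $\varphi(h)=\|h\|$ at $(y,s)$, and extend it by radial parallel transport. The scalar function $e^{-2C's}\varphi(h)$ has a maximum at $(y,s)$. So at this point
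$$
2C'\|h\|\le\varphi(Lh)\le C'(\|h\|+1),
$$
that is, $\|h\|\le1$. This bounds $h_j$ on the smaller cylinder, and we conclude by induction.
\end{proof}

\section{An uncertainty principle}\label{se:unc}

\subsection{Polynomials on the noncommutative torus}
For $\theta=0$ the following is the classical inequality with constant $R^N$. For generic $\theta$ the exponent is halved.

\begin{prop}\label{prop:bern}
Let $R\ge1$ and $g=\sum_{|m|\le R}g_m\ot U^m\in\IA$. Then
$$
\|g\|^2\le C\,R^{N/2}\,\N(R)^{1/2}\;\tau(g^*g).
$$
\end{prop}
\begin{proof}
Since $\|g\|^2\le\sum_{a,b}\|g_{ab}\|^2$ for the matrix entries $g_{ab}\in A_\theta$, we may assume $g\in A_\theta$. Fix a smooth even function $\psi\ge0$ on $\IR^N$, equal to one on the unit ball and supported in the ball of radius two. For unit vectors $\xi,\eta$ in a faithful representation, Cauchy--Schwarz gives
$$
|\langle\eta,g\xi\rangle|^2\le\tau(g^*g)\sum_m\psi(m/R)\,|\langle\eta,U^m\xi\rangle|^2
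=\tau(g^*g)\,\langle\eta\ot\xi,\,G\,(\xi\ot\eta)\rangle .
$$
Here $G=\sum_m\psi(m/R)V^m$ and $V^m=U^m\ot U^{-m}$. We have $G=G^*$ and $V^mV^l=e^{2\pi i\,m\cdot\theta l}V^{m+l}$. Therefore $G^2=\sum_{|k|\le4R}c_kV^k$, with
$$
c_k=\sum_m\psi\Big(\frac mR\Big)\,\psi\Big(\frac{k-m}R\Big)\,e^{2\pi i\,m\cdot\theta k}.
$$
Poisson summation gives $|c_k|\le CR^N\big(1+R\,\dist(\theta k,\IZ^N)\big)^{-2N}$.

Divide the ball $|k|\le4R$ into a bounded number of pieces of diameter at most $R$. Divide $\IR^N/\IZ^N$ into equal cubes of diameter between $1/(2R)$ and $1/R$. If $k,k'$ lie in the same piece and $\theta k,\theta k'$ in the same cube, then $k-k'$ is counted in \eqref{count}. So each piece has at most $\N(R)$ points over each cube. Summing over the cubes,
$$
\|G\|^2\le\sum\nolimits_k|c_k|\le CR^N\N(R). \qedhere
$$
\end{proof}

\begin{cor}\label{cor:lip}
Let $R\ge1$, and let $f\in\IA$ satisfy $\|\alpha_tf-f\|\le R\,|t|\,\|f\|$ for all $t\in\IR^N$. Then
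$$
\|f\|^2\le CR^{N/2}\N(CR)^{1/2}\,\tau(f^*f).
$$
\end{cor}
\begin{proof}
Take a Schwartz function $\phi$ of integral one, with Fourier transform supported in the unit ball. Put $g=\int\phi(t)\,\alpha_{t/R'}f\,dt$, where $R'=C_0R$. For $C_0$ large, $\|g-f\|\le\frac12\|f\|$. Also $\tau(g^*g)\le C\tau(f^*f)$, and $g$ has only frequencies $|m|\le R'$. Apply Proposition \ref{prop:bern}.
\end{proof}

\subsection{The mass of a bump}
\begin{lem}\label{lem:bump}
Let $r\le r_0$. Let $f\ge0$ be a smooth equivariant $\IA$-valued function on $TB_r(x)$, with $\|f(x)\|=1$ and $|df|\le1/r$ on $B_r(x)$.
\begin{enumerate}
\item[(i)] One has $\int_{TB_r(x)}\tau(f)\ge\big\|\int_{TB_r(x)}f\big\|\ge c\,r^n$.
\item[(ii)] For $x$ in a compact set $S\subset M^\circ$ one has $\int_{TB_r(x)}\tau(f)\ge c_S\,r^{\,n-N/2}\,\N(C/r)^{-1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $B=B_{r/2}(x)$.

(i) The integral of $f$ is fixed by $\alpha$. It is thus a positive element of $\K\ot1$, and its trace dominates its norm. On $B$ we have $f\ge f(x)-\frac12$. So the integral dominates $\mathrm{vol}(B)\,(f(x)-\frac12)$, and its norm is at least $\frac12\mathrm{vol}(B)$.

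(ii) For $y\in B$ we have $\frac12\le\|f(y)\|\le\frac32$. For small $t$,
$$
\|\alpha_tf(y)-f(y)\|=\|f(ty)-f(y)\|\le C|t|/r .
$$
By subdivision the same bound holds for all $t$. Corollary \ref{cor:lip} gives
$$
\tau(f(y))\ge\tfrac23\,\tau(f(y)^2)\ge c\,r^{N/2}\N(C/r)^{-1/2}.
$$
By invariance this holds on $TB$. The map $t\mapsto tx$ is bi-Lipschitz on a fixed ball around $0$, uniformly for $x\in S$. So the orbit of $x$ contains $c_Sr^{-N}$ points at mutual distance at least $r$, and $\mathrm{vol}(TB)\ge c_Sr^{n-N}$.
\end{proof}

\subsection{Frames}
To apply this to curvature we need to turn endomorphisms into $\IA$-valued functions, with control of derivatives. The given embedding $p$ provides no such control, so we build a new one from the connection. For a map $W$ from the bundle to the trivial one, write $\nabla W=d\circ W-W\circ\nabla$.

\begin{lem}\label{lem:frame}
Let $(p,\nabla)$ be a bundle with connection over $M$. Let $r:\Omega\to(0,r_0]$ be a smooth invariant function on an invariant open set. There is a smooth equivariant $W:\Omega\to\IA$ with $W^*W=p$ and the following properties.
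\begin{enumerate}
\item[(i)] If $r$ is constant, $|\nabla W|(y)\le C\big(r^{-1}+r\sup_{B_r(y)}|F|\big)$.
\item[(ii)] Each $|\nabla^jW|(y)$ is bounded in terms of the function $r$ and of the suprema of $|\nabla^iF|$, $i<j$, on $B_{r(y)}(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi(y,z)$ be a fixed smooth bump function of $\dist(y,z)/r(y)$, supported where this ratio is less than one. Normalise it by $\int\chi(y,z)^2dz=1$. Let $\Pi_y^z$ be parallel transport along the minimal geodesic. Define
$$
W_y:E_y\to\mathcal H=L^2(M)\ot\ell^2(A_\theta),\qquad (W_y\eta)(z)=\chi(y,z)\,\Pi_y^z\eta .
$$
This is an isometry of Hilbert modules. It is equivariant for the action $(t\zeta)(z)=\alpha_t\zeta(t^{-1}z)$ on $\mathcal H$.

Choose an orthonormal basis of $L^2(M)\ot\ell^2$ made of weight vectors, and multiply each by the unitary $U^m$ of the opposite weight. The result is an invariant orthonormal basis of $\mathcal H$. It identifies $\mathcal H$ equivariantly with $\ell^2(A_\theta)$, and $W_yp(y)$ with an element of $\IA$.

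For a variation of the geodesic $\gamma$ from $y$ to $z$, with Jacobi field $J$, the covariant derivative of $\Pi_y^z$ is
$$
\pm\int_0^1\Pi_{\gamma(s)}^z\,F(\dot\gamma,J)\,\Pi_y^{\gamma(s)}\,ds .
$$
Together with $\int|d_y\chi|^2dz\le Cr^{-2}$ this gives (i). Repeated differentiation of the same formula gives (ii).
\end{proof}

\begin{prop}\label{prop:conc}
Let $r\le r_0$. Suppose a connection satisfies $|F|(x)=r^{-2}$, and that $|F|\le4r^{-2}$ and $|\nabla F|\le C_1r^{-3}$ on $B_{2r}(x)$. Then, with constants depending also on $C_1$,
\begin{equation}\label{conc1}
\YM(\nabla;TB_r(x))\ge c\,r^{n-4}.
\end{equation}
If $x$ lies in a compact set $S\subset M^\circ$, then also
\begin{equation}\label{conc2}
\YM(\nabla;TB_r(x))\ge c_S\left(\frac{(1/r)^{\,8+N-2n}}{\N(C/r)}\right)^{1/2}.
\end{equation}
\end{prop}
\begin{proof}
Take $W$ with constant radius $r$ and put $f=r^4\,W\langle F,F\rangle W^*$. Then $f\ge0$, $\|f(x)\|=1$ and $\tau(f)=r^4\tau\langle F,F\rangle$. By Lemma \ref{lem:frame}(i) and the Leibniz rule, $|df|\le C'/r$ on $B_r(x)$, for some $C'\ge1$. Apply Lemma \ref{lem:bump} with radius $r/C'$.
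\end{proof}

Condition \eqref{sub} says precisely that the right side of \eqref{conc2} tends to infinity as $r\to0$.

\section{Compactness}\label{se:comp}

\subsection{Curvature bounds}
\begin{thm}\label{thm:bound}
Let $\nabla$ be a Yang--Mills connection on any bundle over $M$.
\begin{enumerate}
\item[(i)] Assume \eqref{sub}, and let $S\subset M^\circ$ be compact. Then $\sup_S|F|$ is bounded by a constant depending only on $M$, $\theta$, $S$ and an upper bound for $\YM(\nabla)$.
\item[(ii)] If $n=4$, there is $\varepsilon_0>0$, independent of $\theta$ and of the bundle, with the following property. If $\rho\le r_0$ and $\YM(\nabla;TB_\rho(x))<\varepsilon_0$, then $|F|(x)\le100\rho^{-2}$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose $|F|(x)>100\rho^{-2}$. Let $y$ maximise $(\rho-\dist(x,y))^2|F|(y)$ on the closed ball of radius $\rho$ about $x$. Put
$$
\sigma=\rho-\dist(x,y),\qquad r=|F|(y)^{-1/2}.
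$$
Then $r\le|F|(x)^{-1/2}$ and $r<\sigma/10$. Moreover $|F|\le4r^{-2}$ on $B_{\sigma/2}(y)$, which contains $B_{5r}(y)$. By Lemma \ref{lem:shi}, $|\nabla F|\le Cr^{-3}$ on $B_{2r}(y)$. So Proposition \ref{prop:conc} applies at $y$, and $B_r(y)\subset B_\rho(x)$.

Now (ii) follows from \eqref{conc1}. For (i), fix $\rho$ such that the closed $\rho$-neighbourhood of $S$ lies in $M^\circ$. By \eqref{conc2} and \eqref{sub}, the bound on the action bounds $r$ from below, hence $|F|(x)$ from above.
\end{proof}

\subsection{Convergence modulo gauge}
\begin{prop}\label{prop:conv}
Let $(p_i,\nabla_i)$ be bundles with connection over $M$, of bounded rank, and let $\Omega$ be an invariant open set. Suppose that, for each $j$, the functions $|\nabla_i^jF_i|$ are uniformly bounded on compact subsets of $\Omega$. Then a subsequence converges modulo gauge on $\Omega$.
\end{prop}
\begin{proof}
Fix a radius function on $\Omega$ smaller than half the distance to $M\setminus\Omega$, and let $W_i$ be given by Lemma \ref{lem:frame}. It carries $(p_i,\nabla_i)$ to $(P_i,P_id+\omega_i)$, where
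$$
P_i=W_iW_i^*,\qquad \omega_i=-P_i(\nabla W_i)W_i^* .
$$
All derivatives of $P_i$ and $\omega_i$ are bounded on compact subsets of $\Omega$, uniformly in $i$.

We first show that $P_i$ can be confined to a fixed finite corner, up to a small error. The integral $\int_\Omega P_i$ is invariant, so it equals $D_i\ot1$ with $D_i\in\K$ positive and of bounded trace. The range of $W_i$ lies in $(\ker D_i)^\perp\ot A_\theta$. After composing $W_i$ with a constant partial isometry of $\ell^2$, we may assume that $D_i$ is diagonal with decreasing entries.

Let $Q_k$ be the projection onto the first $k$ coordinates, and put $f=(1-Q_k)P_i(1-Q_k)$. Then $\|\int_\Omega f\|\le C/k$. Let $x$ lie in a compact subset of $\Omega$, and put $\delta=\|f(x)\|\le1$. If $\delta>0$, Lemma \ref{lem:bump}(i) applies to $f/\delta$ with a radius $c\delta$. It gives $\delta^{n+1}\le C/k$, with constants depending on the compact set but not on $i$ or $k$. Hence $P_i-Q_kP_iQ_k\to0$ as $k\to\infty$, locally uniformly and uniformly in $i$. The same holds for $\omega_i=P_i\omega_iP_i$.

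For fixed $k$, the functions $Q_kP_iQ_k$ are equicontinuous and equivariant. Their values at a point are therefore uniformly approximated by Fej\'er means for $\alpha$, and form a relatively compact subset of $M_k(A_\theta)$. The same is true of $Q_k\omega_iQ_k$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $(P_i,\omega_i)$ converges locally uniformly to some $(P,\omega)$. By interpolation with the bounds on higher derivatives, the convergence is locally smooth.

On $\Omega'\Subset\Omega$ and for large $i$, put $u_i=W_i^*P(PP_iP)^{-1/2}$, the inverse root being taken in $P\IA P$. Then $u_i^*u_i=P$, $u_iu_i^*=p_i$, and $u_i^*\nabla_iu_i\to Pd+\omega$.
\end{proof}

\subsection{Locally free actions}
\begin{thm}\label{thm:main}
Suppose that $M^\circ=M$ and that \eqref{sub} holds.
\begin{enumerate}
\item[(i)] Every sequence of Yang--Mills connections of bounded rank and action has a subsequence converging modulo gauge on all of $M$.
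\item[(ii)] Every connection is the initial value of a smooth solution of the Yang--Mills flow defined for all $t\ge0$. Along a sequence $t_i\to\infty$, it converges modulo gauge to a Yang--Mills connection on the same module.
\item[(iii)] On every finitely generated projective module over $C^\infty(M_\theta)$ the action attains its infimum, and the minima form a compact space modulo gauge.
\item[(iv)] Up to isomorphism, only finitely many modules of rank at most a given number admit a connection of action at most a given number.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Combine Theorem \ref{thm:bound}(i), Lemma \ref{lem:shi} and Proposition \ref{prop:conv}.

(ii) By Appendix \ref{app:flow} there is a solution on an interval $[0,t_*)$, and if $t_*<\infty$ it can be continued unless $K(t)=\sup_M|F(t)|$ is unbounded. Suppose $K$ is unbounded. Then there are times $t$, bounded away from zero, at which $K(t)=\max_{[0,t]}K$ is arbitrarily large. Put $r=K(t)^{-1/2}$. Lemma \ref{lem:shi} gives $|\nabla F|\le Cr^{-3}$ on $M$ at time $t$. At a point where $|F|=K(t)$, inequality \eqref{conc2} makes the action arbitrarily large. This is impossible, since the action decreases.

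So the flow is global and $K$ is bounded. By Lemma \ref{lem:shi}, all $|\nabla^jF|$ are bounded for $t\ge1$. The total decrease of the action is finite, so $\int\tau\langle d_\nabla^*F,d_\nabla^*F\rangle\to0$ along a sequence $t_i\to\infty$. Apply Proposition \ref{prop:conv} with $\Omega=M$. The limit is Yang--Mills, and the maps $u_i$ identify its module with the given one.

(iii) By (ii), a minimizing sequence can be replaced by one made of Yang--Mills connections. Apply (i).

(iv) By (ii), each such module carries a Yang--Mills connection with the same bound on the action. By (i), any sequence of these modules has a subsequence of isomorphic ones.
\end{proof}

\section{Four-manifolds and noncommutative tori}\label{se:ex}

\subsection{The sphere $S^4_\theta$ and other four-manifolds}
We call $\theta$ irrational if one of its entries is irrational. For $n=4$ this implies \eqref{sub}, by Lemma \ref{lem:count}(i).

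\begin{thm}\label{thm:four}
Let $n=4$ and let $\theta$ be irrational. Let $\nabla_i$ be Yang--Mills connections of bounded rank and action. After passing to a subsequence, there is a union $Z$ of finitely many orbits, say $\ell$, contained in $M\setminus M^\circ$, with the following property. The $\nabla_i$ converge modulo gauge on $M\setminus Z$ to a Yang--Mills connection $\nabla$, and
$$
\YM(\nabla;M\setminus Z)+\ell\,\varepsilon_0\le\lim_i\YM(\nabla_i).
$$
\end{thm}
\begin{proof}
Pass to a subsequence along which the invariant measures $\tau\langle F_i,F_i\rangle\,d\mathrm{vol}$ converge weakly to a measure $\mu$. Let $Z$ be the union of the orbits in $M\setminus M^\circ$ of $\mu$-measure at least $\varepsilon_0$. There are finitely many of them.

Near a point of $M^\circ$ the curvatures are uniformly bounded, by Theorem \ref{thm:bound}(i). For any other $x\notin Z$, the closure of some $TB_{2\rho}(x)$ has $\mu$-measure less than $\varepsilon_0$. Then Theorem \ref{thm:bound}(ii) bounds the curvatures on $B_\rho(x)$ for large $i$. Lemma \ref{lem:shi} and Proposition \ref{prop:conv} give the convergence. Off $Z$ the measure $\mu$ is the action density of the limit, which gives the inequality.
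\end{proof}

\begin{ex}
Let $N=2$. At a point $x\notin M^\circ$, the values of $C^\infty(M_\theta)$ are fixed by a circle in $T$, and so commute. Thus curvature concentrates only where the space is classical.

For $S^4_\theta$, with complex generators $z_1,z_2$, this locus is the union of the two-spheres $z_1=0$ and $z_2=0$. Concentration does occur there. Dilations towards a pole are conformal and commute with $T$, so they carry the basic instanton of \cite{cl,lvs} to a family concentrating at that pole. If the action has no degenerate orbits, as for $S^1\times S^3$ with the rotation and the Hopf action, then $Z$ is empty and Theorem \ref{thm:main} applies.
\end{ex}

\subsection{The critical dimension for tori}\label{se:tori}
Now let $M=T$, with $n=N=d$ and any flat metric. Condition \eqref{sub} reads $\N(R)=o(R^{8-d})$. For $\theta=0$ compactness fails already when $d=4$.

We shall use the Heisenberg modules of Rieffel \cite{ri}, see also \cite{ks}. Let $d=2g$, and let $\sigma$ be a rational skew matrix with $\beta=\theta-\sigma$ invertible. The index of $\{m\in\IZ^d:\sigma m\in\IZ^d\}$ in $\IZ^d$ is a square $q^2$, and $A_\sigma$ has an irreducible representation on $\mathbb C^q$. Tensor it with the action of $A_\beta$ on the Schwartz space $\mathcal S(\IR^g)$ by Weyl operators. The result is a finitely generated projective module over $C^\infty(\IT^d_\theta)$, with a connection of constant scalar curvature, and
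\begin{equation}\label{heis}
\text{rank}=q\,|\mathrm{Pf}\,\beta|,\qquad F=\pm2\pi i\,\beta^{-1}.
\end{equation}
This connection is Yang--Mills.

\begin{thm}\label{thm:tori}
The following holds for Lebesgue almost every skew $d\times d$ matrix $\theta$.
\begin{enumerate}
\item[(i)] If $d\le7$, all conclusions of Theorem \ref{thm:main} hold on $\IT^d_\theta$.
\item[(ii)] If $d\ge8$, there is a sequence of Yang--Mills connections on modules over $\IT^d_\theta$, with bounded rank and action, such that $|F|\to\infty$. Conclusions (i) and (iv) of Theorem \ref{thm:main} both fail.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Lemma \ref{lem:count}(ii).

For (ii) it suffices to take $d=8$. Indeed, the first eight generators span a subalgebra of the same kind. A module with connection over it extends to $\IT^d_\theta$ with the same rank and the same constant curvature.

Let $G\cong SO_0(8,8)$ be the identity component of the orthogonal group of the form $m\cdot y$ on $\IR^8\oplus\IR^8$. The stabiliser $\Gamma$ of $\IZ^{16}$ is a lattice in $G$. Put
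$$
g_R(m,y)=(m/R,\,Ry),\qquad u_\theta(m,y)=(m,\,y-\theta m).
$$
By Moore's theorem \cite{mo}, the flow $g_R$ is ergodic on $G/\Gamma$. So for almost every point the orbit accumulates everywhere as $R\to\infty$.

This property is unchanged when the point is translated by an element $v$ of the parabolic subgroup on which $g_Rvg_R^{-1}$ converges. The products $vu_\theta$ give local coordinates on an open subset of $G$. By Fubini's theorem, $u_\theta\Gamma$ has the property for almost every $\theta$. For such $\theta$ there are sequences $R\to\infty$ and $h\to1$ in $G$ with
$$
g_Ru_\theta\IZ^{16}=h\IZ^{16}.
$$

Let $J$ be the standard symplectic matrix and $L_0=\{(m,Jm):m\in\IZ^8\}$. This is a primitive isotropic sublattice of $\IZ^{16}$. Then $hL_0$ is the graph of a skew matrix $J_h\to J$ over a lattice in $\IR^8$ whose covolume tends to one. So $L=u_\theta^{-1}g_R^{-1}hL_0$ is a primitive sublattice of $\IZ^{16}$, of rank eight, contained in the graph of
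$$
\sigma=\theta+R^{-2}J_h .
$$
It follows that $\sigma$ is rational and that $L$ projects onto $\{m\in\IZ^8:\sigma m\in\IZ^8\}$. This projection has covolume asymptotic to $R^8$, so $q\sim R^4$.

With $\beta=-R^{-2}J_h$, formula \eqref{heis} gives rank asymptotic to $R^4\cdot R^{-8}=R^{-4}$, and $|F|$ of order $R^2$. The action is therefore bounded while $|F|\to\infty$. The ranks tend to zero, so infinitely many non-isomorphic modules occur.
\end{proof}

\begin{cor}
Let $\varphi$ be a constant $G_2$-structure on the seven-torus. For almost every $\theta$, the solutions of the $G_2$-instanton equation $*(F\wedge\varphi)=-F$ on any given module over $\IT^7_\theta$ form a compact space modulo gauge.
\end{cor}
\begin{proof}
Solutions are Yang--Mills by the Bianchi identity. Their action is a fixed multiple of $\int\tau(F\wedge F)\wedge\varphi$, which depends only on the module by the Chern--Weil argument. The equation passes to smooth limits, so Theorem \ref{thm:tori}(i) applies.
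\end{proof}

\appendix
\section{The counting function}

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(i)] If $\theta$ is irrational, then $\N(R)=o(R^N)$.
\item[(ii)] For almost every $\theta$ one has $\N(R)=O(\log^3R)$. Hence \eqref{sub} holds for almost every $\theta$ when $2n-N\le7$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Weyl's theorem the points $\theta m$, $|m|\le R$, equidistribute in the closure of $\theta\IZ^N$ in $\IR^N/\IZ^N$. This group is infinite, so the Haar measure of a small ball in it tends to zero with the radius.

(ii) The function $\N$ depends only on the entries of $\theta$ modulo one. Take those above the diagonal independent and uniform. Let $m=am'$, with $m'$ primitive and $a\ge1$. Then $\theta m$ is Haar distributed on the subtorus $\{y:m'\cdot y\equiv0\}$, as one sees in a basis of $\IZ^N$ containing $m'$.

This subtorus has volume $|m'|$, and it lifts to parallel hyperplanes spaced by $1/|m'|$. So for $|m|\le2R$, the probability that $\dist(\theta m,\IZ^N)\le1/R$ is at most $CR^{1-N}/|m'|$. Each $m'$ has at most $2R/|m'|$ such multiples $m$. The expected number of nonzero $m$ satisfying both inequalities is thus at most
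$$
CR^{2-N}\sum_{0<|m'|\le2R}|m'|^{-2}\le C\log R .
$$
One plus this number dominates $\N$ on $[R,2R]$. Markov's inequality and the Borel--Cantelli lemma along $R=2^j$ finish the proof.
\end{proof}

\section{Short time existence of the flow}\label{app:flow}

The classical argument, cf.\ \cite[\S6.3]{dk}, works with operator coefficients. Take $p\in M_k(C^\infty(M_\theta))$, and extend the initial connection to the trivial bundle as $\nabla^0=\nabla\oplus(1-p)d$. For $D=\nabla^0+a$ consider
$$
\partial_ta=-d_D^*F_D-d_Dd_D^*a,\qquad a(0)=0 .
$$
This has the form $\partial_ta+\Delta a=\mathcal Q(a,\nabla a)$. Here $\Delta$ is the Hodge Laplacian of $M$, and $\mathcal Q$ is a polynomial with smooth $M_k(A_\theta)$-valued coefficients.

The estimate $\|e^{-t\Delta}\|_{C^j\to C^{j+1}}\le C_jt^{-1/2}$, $t\le1$, comes from pointwise bounds on the heat kernel. It therefore holds for forms with values in a Banach space. The contraction principle in $C^1$ gives a unique solution for a short time, and the same estimate shows that it is smooth. By uniqueness the solution is equivariant and skew-adjoint, and it commutes with the $\nabla^0$-parallel involution $2p-1$.

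The term $d_Dd_D^*a$ is an infinitesimal gauge transformation. It is removed by the unitary obtained by integrating $d_D^*a$, a linear differential equation in $t$. Restricting to the range of $p$ gives a solution of the Yang--Mills flow.

Suppose now that $|F|$ stays bounded on $[0,t_*)$, with $t_*<\infty$. Lemma \ref{lem:shi} bounds all covariant derivatives of $\partial_t\nabla$. Integrating in $t$, by induction on the order of differentiation, we find that $\nabla$ converges smoothly as $t\to t_*$. The flow can then be restarted from the limit.

\end{document}
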